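\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pe}{\overline P_e}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Universal Decoding for Stationary Gaussian Channels:\\
Unknown Spectra and Toeplitz Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one decoder that attains the random-coding error exponent of
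informed maximum-likelihood decoding on every multiple-antenna channel with
a square-summable impulse response and stationary Gaussian noise of finite
entropy rate. The noise spectrum is unknown and may have jumps, zeros, poles
and a singular part. The coding prior is arbitrary, subject to an energy
constraint. Stationary Gaussian fading with an unknown Doppler spectrum is
included if it has finite entropy rate, or if the input is peak-limited and
the noise spectrum is bounded below. One deterministic code attains the
same exponent on all these channels under the maximal error criterion. The
proof constructs a random Toeplitz matrix that, with probability
$e^{-o(n)}$, approximates the Toeplitz matrix of any given measure in the
operator norm defined by the noise. A sparse component accounts for
spectral peaks, and a Gaussian component supplies the accuracy needed near
spectral zeros. The decoder averages an inverse pairwise error probability
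over channels built from such matrices. We also show that decoders based on
the Gram statistics of $o(n)$ fixed frequency blocks have exponent zero on
a channel with positive matched exponent. Finally, universal decoding
becomes impossible if either Gaussianity or the entropy-rate condition is
dropped.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A stationary Gaussian channel is described by a frequency response, a noise
spectrum and, if it fades, a Doppler spectrum. Maximum-likelihood (ML)
decoding uses all three. We ask whether a receiver that knows none of them,
and has no parametric model for them, can attain the same ensemble-average
error exponent. For a finite alphabet and no memory, the maximum mutual
information decoder does so on every channel~\cite{goppa,csiszar-korner}.
We prove a Gaussian counterpart for channels with memory. It requires no
smoothness of the spectra and no decay of the noise correlations, and it
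holds for every energy-limited coding prior.

The difficulty is that a small change of the spectrum need not be small on
the scale of error exponents. Suppose that a tiny fraction of the frequency
coordinates carries noise with a large variance $K$. These coordinates
contribute little to the noise power, and the informed receiver discards
them at little cost. They nevertheless contain energy $Cn$ with probability
of order $e^{-Cn/K}$, and a receiver that cannot locate them may fail on
this event. One integrable spectrum can have such coordinates at infinitely
many blocklengths, with $K$ unbounded. Spectral zeros cause a second
difficulty, since whitening amplifies every modeling error near them.

Universal decoders are known for finite-state channels~\cite{ziv,lapidoth-ziv};
see~\cite{lapidoth-narayan} for a survey. For Gaussian channels,
Merhav~\cite{merhav1993} treated white noise with an unknown deterministic
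interference. Feder and Lapidoth~\cite{feder-lapidoth} merged the decoders
of finitely many representative channels. They obtained universal decoders
and deterministic codes for separable families, among them intersymbol
interference (ISI) channels with a fixed number of taps. Huleihel and
Merhav~\cite{huleihel-merhav} gave an explicit metric for scalar ISI with
summable taps and memory $o(\sqrt n)$. Elkayam and
Feder~\cite{elkayam-mimo} recently gave an explicit frequency-block decoder
for cyclic multiple-input multiple-output (MIMO) ISI channels with spherical
codewords, unknown spatial noise covariance and bounded frequency variation.

In each of these Gaussian results the noise is white in time and the taps
are constant during a codeword. The results leave open whether a universal
decoder exists when the noise spectrum or the Doppler spectrum is an
arbitrary unknown function. The general theorems for classes of
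metrics~\cite{metricclass,elkayam,elkayam-pep} do not decide this question.
They apply once the class is known to have subexponential complexity, and
here it has order $n$ free parameters at blocklength $n$.

Our main estimate supplies this complexity bound. We define one law on
$n\times n$ Toeplitz matrices. For any finite measure and any noise spectrum
with integrable logarithm, this law gives probability $e^{-o(n)}$ to the
matrices that are close, after whitening, to the Toeplitz matrix of the
measure. Closeness is in operator norm, so it holds for all codewords at
once. The random matrix is a sum of three terms. A trigonometric polynomial
approximates the measure at most frequencies. A sparse sequence of frequency
samples accounts for the remaining peaks. A small Gaussian term must then
fall in a shifted symmetric set, which is thin in the directions of the
spectral zeros. Multiplication by an outer function maps a ball of
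polynomials into that set. This map is a triangular contraction, so its
effect on Gaussian measure is bounded by its diagonal entries.

The passage from this estimate to a decoder adapts known tools. We use the
capped inverse pairwise error probability of~\cite{elkayam-pep}, with an
integral in place of a finite maximum. We extend the H\"older comparison of
Gaussian channels in~\cite{elkayam-mimo} to unequal covariances. The
deterministic code is obtained by a change of measure, as
in~\cite{feder-lapidoth}. The reflection bound for shifted symmetric sets is
classical~\cite{kuelbs}, and its combination with a small-ball estimate is
standard in Bayesian nonparametrics~\cite{vandervaart}.

The model and the four theorems appear in Section~\ref{sec:model}.
Section~\ref{sec:tools} collects general tools, and
Section~\ref{sec:construction} defines the decoder. Universality is proved
in Section~\ref{sec:proof}. Section~\ref{sec:blocks} shows that
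frequency-block statistics are insufficient.

\subsection*{Notation and preliminaries}
We write $A^*$ for the conjugate transpose, $\norm A_{\rm op}$ for the
operator norm, and $A\preceq B$ when $B-A$ is positive semidefinite. An
unsubscripted vector norm is Euclidean. The proper complex Gaussian law with
mean $h$ and covariance $K$ is $\CN(h,K)$. Logarithms are natural.

Let $\TT=\mathbb R/2\pi\mathbb Z$. We write $\int h$ for
$(2\pi)^{-1}\int_\TT h(\omega)\,d\omega$ and identify an integrable function
$h$ with the measure $h\,d\omega/2\pi$. A finite complex measure $\sigma$ has
total variation $\norm\sigma$ and Fourier coefficients
$\widehat\sigma(k)=\int e^{\ii k\omega}d\sigma(\omega)$. A finite sequence
$u=(u_k)$ defines the polynomial $u(\omega)=\sum_ku_ke^{-\ii k\omega}$, and
$\norm u_\infty=\sup_\omega|u(\omega)|$.

Put $N=2n-1$. For $a=(a_k)_{|k|<n}\in\CC^N$, let
$T(a)=(a_{k-j})_{k,j=0}^{n-1}$. Define
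$c_n(\sigma)=(\widehat\sigma(k))_{|k|<n}$ and $T_n(\sigma)=T(c_n(\sigma))$.
Then
\begin{equation}\label{eq:form}
 u^*T_n(\sigma)v=\int\overline{u(\omega)}\,v(\omega)\,d\sigma(\omega),
 \qquad u,v\in\CC^n.
\end{equation}
For a matrix of measures, $T_n(\sigma)$ is the matrix with blocks
$T_n(\sigma_{ab})$. Vector signals are stacked antenna by antenna to match
this convention.

A \emph{Szeg\H{o} weight} is a measurable $w:\TT\to(0,1]$ with
$\int\log w>-\infty$. We put $\norm u_w^2=\int|u(\omega)|^2w(\omega)$, summed
over antennas for a vector signal. Note that $\norm u_w\le\norm u$. We use
three classical facts.
\begin{enumerate}
\item For every Szeg\H{o} weight $w$ there is an outer function
$O(\omega)=\sum_{k\ge0}o_ke^{-\ii k\omega}$ in $L^2$ with $|O|=w$ almost
everywhere and $o_0=\exp\int\log w$ \cite[Thm.~17.16]{rudin}.
\item A trigonometric polynomial $u$ of degree at most $n$ satisfies
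Bernstein's inequality $\norm{u'}_\infty\le n\norm u_\infty$
\cite[Ch.~X]{zygmund}.
\item Centered, jointly Gaussian real variables satisfy \v{S}id\'ak's
inequality $\PP\{\max_j|V_j|\le r\}\ge\prod_j\PP\{|V_j|\le r\}$
\cite{sidak}.
\end{enumerate}

\section{Model and Main Results}\label{sec:model}
\subsection{Channel and random-coding conventions}
There are $t$ transmit and $s$ receive antennas. Codewords lie in a Borel
set $\mathcal X_n\subseteq\{x\in\CC^{tn}:\norm x^2\le nP\}$, where $P>0$ is
fixed. The output is
\begin{equation}\label{eq:channel}
 Y=T_n(\mathsf H)x+\Phi(x)G+Z.
\end{equation}
The frequency response $\mathsf H$ is an $s\times t$ matrix of finite complex
measures. This includes every square-summable impulse response
$\mathsf H_\ell=\widehat{\mathsf H}(\ell)$, causal or not. The vectors $Z$ and
$G$ consist of $n$ samples of centered stationary proper Gaussian processes
of dimensions $s$ and $d$. They are independent of each other, the message
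and the codebook. Their matrix spectral measures are $\mu$ and $\nu$, so
their covariances are $T_n(\mu)$ and $T_n(\nu)$. We write $f_\mu,f_\nu$ for
the densities of the absolutely continuous parts.

The known measurable map $\Phi:\mathcal X_n\to\CC^{sn\times dn}$ specifies
how the fading acts. The main example is
\begin{equation}\label{eq:example}
 Y_k=\sum_{j=0}^{n-1}\mathsf H_{k-j}x_j
     +\sum_{\ell=0}^{L}G_{\ell,k}x_{k-\ell}+Z_k,\qquad 0\le k<n,
\end{equation}
with $s\times t$ fading taps $G_{\ell,k}$ and $x_j=0$ for $j<0$. Put
$\Phi_{\max}=\sup_n\sup_{x\in\mathcal X_n}\norm{\Phi(x)}_{\rm op}$.
In~\eqref{eq:example} this is finite whenever the input is peak-limited.

The unknown parameter is $\theta=(\mathsf H,\mu,\nu)$. Given $x$, the output
law is $\CN(A_\theta x,K_\theta(x))$, where
\[
 A_\theta=T_n(\mathsf H),\qquad
 K_\theta(x)=T_n(\mu)+\Phi(x)T_n(\nu)\Phi(x)^*.
\]
Its log-density is the matched metric $g_\theta(x,y)$.

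Fix a rate $R\ge0$ and put $M=\max\{2,\lceil e^{nR}\rceil\}$. A random
codebook consists of $M$ independent words from an arbitrary prior $Q$ on
$\mathcal X_n$, and the message is uniform. The decoder $D_g$ maximizes the
metric $g$ and breaks ties uniformly. Its ensemble-average error probability
is $\Pe(g,\theta)$, and
\[
 \underline E(g,\theta)=\liminf_{n\to\infty}-\frac1n\log\Pe(g,\theta)
 \in[0,+\infty].
\]
We use the same notation for general decoders, and write $\ML$ for the
informed one. The index $n$ of priors, metrics and codebooks is suppressed.

\subsection{Admissible channels and compact families}
Let $w$ be a Szeg\H{o} weight. A channel is \emph{$w$-admissible} if
$f_\mu\succeq wI$ almost everywhere and one of the following holds:
\begin{enumerate}
\item[(F0)] there is no fading, that is, $\nu=0$;
\item[(F1)] $f_\nu\succeq wI$ almost everywhere;
\item[(F2)] $w$ is constant and $\Phi_{\max}<\infty$.
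\end{enumerate}
A channel is \emph{admissible} if it is $w$-admissible for some $w$. The
receiver knows neither $w$ nor which case holds.

A Szeg\H{o} weight with $f_\mu\succeq wI$ exists exactly when
\begin{equation}\label{eq:szego}
 \int\log\det f_\mu>-\infty.
\end{equation}
Indeed, one may take $w=\min\{1,\lambda_{\min}(f_\mu)\}$, because
$\lambda_{\min}(f_\mu)\ge\det f_\mu/(\tr f_\mu)^{s-1}$ and $\tr f_\mu$ is
integrable. Condition~\eqref{eq:szego} says that the noise has finite
differential entropy rate. Without fading it is the only assumption. It
allows spectral zeros, long memory and infinitely many interfering tones.
Case (F2) places no condition on the Doppler spectrum. It covers, for
example, bandlimited fading with a finite constellation and a positive
noise floor.

A set $\Theta$ of channels is a \emph{compact family} if its members are
$w$-admissible for one $w$ and the entries of their measures
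$\mathsf H,\mu,\nu$ form a totally bounded set in total variation. Every
single admissible channel is a compact family.

\subsection{Main results}
For $0<E<\infty$, define the benchmark
\begin{equation}\label{eq:benchmark}
 q_n(\theta,E)=\max\{\Pe(\ML,\theta),e^{-nE}\}.
\end{equation}
Section~\ref{sec:construction} defines a score $J$ that depends only on
$Q$, $\Phi$, the dimensions and the blocklength.

\begin{theorem}[Universality over stationary Gaussian channels]
\label{thm:universal}
For every sequence of coding priors, every rate and every admissible
channel $\theta$,
\begin{equation}\label{eq:equality}
 \underline E(J,\theta)=\underline E(\ML,\theta).
\end{equation}
More precisely, for every compact family $\Theta$ and every $0<E<\infty$,
\begin{equation}\label{eq:uniform}
 \Pe(J,\theta)\le e^{o(n)}q_n(\theta,E)
 \quad\text{uniformly in }\theta\in\Theta.
\end{equation}
\end{theorem}
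\noindent\emph{Proof:} See Section~\ref{sec:proof}.

\begin{theorem}[One deterministic code]\label{thm:code}
For every sequence of coding priors and every rate, there is one sequence of
codebooks with $M$ words in $\mathcal X_n$ that has the following property.
For every compact family $\Theta$ and every $0<E<\infty$, its maximal error
probability under $D_J$ is at most $e^{o(n)}q_n(\theta,E)$, uniformly in
$\theta\in\Theta$. In particular, its exponent is at least
$\underline E(\ML,\theta)$ on every admissible channel.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:proof}.

The remaining two theorems concern $s=t=1$ without fading. The
\emph{spherical prior} is uniform on $\{\norm x^2=nP\}$. For each $n$,
partition the unitary discrete Fourier transform (DFT) coordinates into
$B_n$ nonempty blocks, and let $x_{(i)},y_{(i)}$ be the parts of $x,y$ in
block $i$. A \emph{frequency-block decoder} is a possibly randomized rule
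that uses the output and codebook only through the numbers
$\norm{y_{(i)}}^2$, $\norm{x_{(i)}}^2$ and $y_{(i)}^*x_{(i)}$, for all blocks
and codewords. The decoder of~\cite{elkayam-mimo}, which is universal in
temporally white noise, has this form.

\begin{theorem}[Insufficiency of frequency blocks]\label{thm:blocks}
Let $Q$ be the spherical prior, let $0<R<\log(1+P)$, and fix partitions with
$B_n=o(n)$. There is a noise spectral density $f\ge1$ with $\int f\le2$ such
that, on the channel $Y=x+Z$, ML has positive exponent and every
frequency-block decoder has exponent zero.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:blocks}.

\begin{theorem}[Role of the noise assumptions]\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Z$ be Gaussian with spectral density $1_{[-\pi/3,\pi/3]}$,
and let $0<R<\log2$. There is a sequence of priors for which ML has positive
exponent on each channel $Y=hx+Z$ with $h\in[1,2]$, while the error
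probability of any decoder that does not depend on $h$ tends to one for
almost every $h$.
\item[(b)] Let $Q$ be the spherical prior, let $0<R<\log(1+P)$, and let $Z$
be white Gaussian noise of unit variance. For every sequence of decoders
there is an independent stationary process $V$ of finite power such that, on
the channel $Y=x+V+Z$, these decoders have exponent zero and ML has positive
exponent.
\end{enumerate}
\end{theorem}
\noindent\emph{Proof:} See Appendix~\ref{app:limits}.

\subsection{Proof roadmap}
Section~\ref{sec:tools} reduces universality to one requirement: a fixed law
on auxiliary channels must give probability $e^{-o(n)}$ to the channels close
to $\theta$. Section~\ref{sec:construction} defines this law.
Section~\ref{sec:proof} verifies the requirement by bounding four costs: the
sparse samples, a Gaussian shift, a triangular determinant and a small-ball
probability. Each is made smaller than an arbitrary multiple of $n$.
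Section~\ref{sec:blocks} hides one strong noise coordinate in every frequency
block and applies Fano's inequality after a change of measure.

\section{General Tools for Universal Decoding}\label{sec:tools}
No Toeplitz structure is used in this section.

\subsection{PEP and code error}
The conditional pairwise error probability (PEP) of a metric $g$ is
$p_g(x,y)=Q\{x':g(x',y)\ge g(x,y)\}$. For any channel $\theta$, put
\[
 \mathsf U(g,\theta)=\EE_\theta\min\{1,Mp_g(X,Y)\},
\]
where $X\sim Q$ is transmitted. Then
\begin{equation}\label{eq:rcu}
 \tfrac17\mathsf U(g,\theta)\le\Pe(g,\theta)\le\mathsf U(g,\theta).
\end{equation}
The upper bound is the union bound. For the lower bound, some competitor
ties or beats the transmitted word with conditional probability
$1-(1-p_g)^{M-1}\ge\frac12(1-e^{-1})\min\{1,Mp_g\}$. On that event the
decoder errs with probability at least $1/2$.

\subsection{Merging under a mixing law}
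\begin{lemma}[Integral merging]\label{lem:merge}
Let $g_\chi(x,y)$ be jointly measurable, let $\Pi$ be a probability law on
the index $\chi$, and define
\begin{equation}\label{eq:score}
 J(x,y)=\log\int\min\bigl\{p_{g_\chi}(x,y)^{-1},e^{n^2}\bigr\}\,\Pi(d\chi).
\end{equation}
For every channel $\theta$, Gaussian or not, and every set $\mathcal N$ with
$\Pi(\mathcal N)>0$,
\[
 \mathsf U(J,\theta)\le\frac{2(1+n^2)}{\Pi(\mathcal N)}
 \Bigl[\sup_{\chi\in\mathcal N}\mathsf U(g_\chi,\theta)+Me^{-n^2}\Bigr].
\]
\end{lemma}
\begin{proof}
Let $u_\chi(x,y)$ be the integrand. At fixed $y$ we have
$Q\{p_{g_\chi}\le a\}\le a$ for every $a\ge0$. Integrating the tail gives
$\EE_Qu_\chi\le1+n^2$, as in~\cite{elkayam-pep}. Hence $\EE_Qe^J\le1+n^2$, and
Markov's inequality gives $p_J\le(1+n^2)e^{-J}$.

Let $\langle\cdot\rangle$ be the average under $\Pi(\cdot\mid\mathcal N)$, so
that $e^J\ge\Pi(\mathcal N)\langle u_\chi\rangle$. The function
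$u\mapsto M/(M+u)$ is convex and lies between $\frac12\min\{1,M/u\}$ and
$\min\{1,M/u\}$. Therefore
\[
 \frac{\Pi(\mathcal N)}{2(1+n^2)}\min\{1,Mp_J\}
 \le\frac{M}{M+\langle u_\chi\rangle}
 \le\Bigl\langle\frac{M}{M+u_\chi}\Bigr\rangle
 \le\bigl\langle\min\{1,Mp_{g_\chi}\}\bigr\rangle+Me^{-n^2}.
\]
Take the expectation under $\theta$.
\end{proof}

\subsection{Gaussian measure of a symmetric set}
For $\tau>0$, let $\gamma_\tau=\CN(0,\tau^2I/N)$ on $\CC^N$. If
$\xi\sim\gamma_\tau$, then $\xi(\omega)\sim\CN(0,\tau^2)$ at each frequency.

\begin{lemma}[Shift and contraction]\label{lem:shift}
Let $\mathcal B\subseteq\CC^N$ be a Borel set with $\mathcal B=-\mathcal B$,
and let $\mathsf L$ be invertible with $\norm{\mathsf L}_{\rm op}\le1$. For
every $b\in\CC^N$,
\[
 \gamma_\tau(b+\mathsf L\mathcal B)\ge
 e^{-N\norm b^2/\tau^2}\,|\det\mathsf L|^2\,\gamma_\tau(\mathcal B).
\]
\end{lemma}
\begin{proof}
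The density $\varphi$ of $\gamma_\tau$ satisfies
\[
 \tfrac12[\varphi(b+a)+\varphi(b-a)]
 =e^{-N\norm b^2/\tau^2}\varphi(a)\cosh\bigl(2N\Re(b^*a)/\tau^2\bigr)
 \ge e^{-N\norm b^2/\tau^2}\varphi(a).
\]
Integrate over the symmetric set $\mathsf L\mathcal B$. Then substitute
$a=\mathsf La'$. The real Jacobian is $|\det\mathsf L|^2$, and
$\varphi(\mathsf La')\ge\varphi(a')$ because $\mathsf L$ is a contraction.
\end{proof}

\subsection{Gaussian channel comparison}
Let $\chi$ be a channel with output law $\CN(A_\chi x,K_\chi(x))$. We call it
\emph{$\varepsilon$-close} to $\theta$ if, for every $x\in\mathcal X_n$,
\begin{equation}\label{eq:close}
 \begin{gathered}
 (1-\varepsilon)K_\theta(x)\preceq K_\chi(x)\preceq(1+\varepsilon)K_\theta(x),\\
 \norm{K_\theta(x)^{-1/2}(A_\chi-A_\theta)x}^2\le\varepsilon^2n.
 \end{gathered}
\end{equation}

\begin{lemma}[Comparison with unequal covariances]\label{lem:compare}
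For every $\delta\in(0,1)$ there is $\varepsilon\in(0,1/4]$, depending only
on $\delta$ and $s$, with the following property. Let $\chi$ be
$\varepsilon$-close to $\theta$. Consider a $[0,1]$-valued function of the
input, the output and further variables, such as a codebook, that are
generated in the same way for both channels and independently of the channel
randomness. Its expectations $e_1,e_2$ under the two channels, in either
order, satisfy
\begin{equation}\label{eq:compare}
 e_1\le e^{\delta n}e_2^{1-\delta}.
\end{equation}
\end{lemma}
\noindent\emph{Proof idea.} Diagonalize the two covariances together. The
moment of order $1/\delta$ of the likelihood ratio is a product of $sn$
explicit factors, and it is at most $e^n$ for small $\varepsilon$. H\"older's
inequality then gives~\eqref{eq:compare}. The calculation is in
Appendix~\ref{app:compare}.

\section{Construction of the Universal Decoder}\label{sec:construction}
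\subsection{Toeplitz neighborhoods}
For a Szeg\H{o} weight $w$ and $\varepsilon>0$, define
\begin{equation}\label{eq:body}
 \mathcal K_n(w,\varepsilon)=\bigl\{a\in\CC^N:
 |u^*T(a)v|\le\varepsilon\norm u_w\norm v_w\ \text{for all }u,v\in\CC^n\bigr\}.
\end{equation}
This closed symmetric set consists of the Toeplitz errors that have operator
norm at most $\varepsilon$ after multiplication by $T_n(w)^{-1/2}$ on both
sides. We call $c_n(\sigma)+\mathcal K_n(w,\varepsilon)$ a \emph{Toeplitz
neighborhood} of $\sigma$. The same neighborhoods will serve for the entries
of $\mathsf H$, $\mu$ and $\nu$.

\subsection{The random Toeplitz matrix}
Enumerate as $\psi_1,\psi_2,\ldots$ the trigonometric polynomials with
coefficients in $\mathbb Q+\ii\mathbb Q$. They are dense in $L^1$. Put
$\omega_l=2\pi l/(4n)$, and define $\mathsf S:\CC^{4n}\to\CC^N$ by
\[
 (\mathsf Sz)_k=\frac1{4n}\sum_{l=0}^{4n-1}z_le^{\ii k\omega_l},\qquad|k|<n.
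\]
For $0<\alpha<1$, let $\lambda_\alpha$ be the law on the Gaussian integers
$\mathbb Z[\ii]$ given by
\[
 \lambda_\alpha(0)=1-\alpha,\qquad
 \lambda_\alpha(z)=\alpha c_*|z|^{-3}\quad(z\ne0),
\]
where $c_*^{-1}=\sum_{z\ne0}|z|^{-3}\in(1,\infty)$.

Draw four independent positive integers $i_1,\ldots,i_4$, each equal to $i$
with probability $2^{-i}$. Set $\psi=\psi_{i_1}$, $\tau=1/i_2$,
$\kappa=1/i_3$ and $\alpha=1/(i_4+1)$. Given these values, draw
$z\sim\lambda_\alpha^{\otimes4n}$ and $\xi\sim\gamma_\tau$ independently. Let
$\pi_n$ be the law of
\begin{equation}\label{eq:random}
 a=c_n(\psi)+\kappa\mathsf Sz+\xi.
\end{equation}
It depends only on $n$.

\subsection{Auxiliary channels and the score}
Form block matrices $A$, $\widetilde K$ and $\widetilde\Lambda$ with
$s\times t$, $s\times s$ and $d\times d$ blocks. Each block is $T(a)$ for an
independent $a\sim\pi_n$. Let $K$ be the Hermitian part of $\widetilde K$.
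According to a fair coin, let $\Lambda$ be either zero or the Hermitian part
of $\widetilde\Lambda$. Write $\Pi_n$ for the law of $\chi=(A,K,\Lambda)$.

The auxiliary channel $\chi$ has $A_\chi=A$ and
\[
 K_\chi(x)=K+\Phi(x)\Lambda\Phi(x)^*.
\]
If this matrix is not positive definite, we use $K_\chi(x)=I$. Let $g_\chi$
be the log-likelihood of this channel. The universal score $J$
is~\eqref{eq:score} with $\Pi=\Pi_n$, and $D_J$ selects a codeword with the
largest score.

\section{Proof of the Universality Theorems}\label{sec:proof}
We first bound the probability of a single Toeplitz neighborhood. The first
two terms of~\eqref{eq:random} bring $a$ close to $c_n(\sigma)$ in Euclidean
norm. The Gaussian term then moves it into the neighborhood.

\subsection{Approximation by sparse samples}
\begin{lemma}[Sparse centers]\label{lem:sparse}
Let $\mathcal S$ be a totally bounded set of finite complex measures, and let
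$\kappa,\delta>0$. There are a finite set $\Psi\subset\{\psi_i\}$ and
$\alpha\in\{1/2,1/3,\ldots\}$ such that the following holds for all
sufficiently large $n$. For every $\sigma\in\mathcal S$, some $\psi\in\Psi$
and $z\in\mathbb Z[\ii]^{4n}$ satisfy
\[
 \norm{c_n(\sigma)-c_n(\psi)-\kappa\mathsf Sz}^2\le2\kappa^2,\qquad
 \lambda_\alpha^{\otimes4n}(z)\ge e^{-\delta n}.
\]
\end{lemma}
\noindent\emph{Proof idea.} Subtract a polynomial close to the absolutely
continuous part of $\sigma$. Smooth the remainder without changing its first
$n$ Fourier coefficients, and sample it on the grid. Most samples are smaller
than $\kappa$ and round to zero. The others have total magnitude $O(n)$, so
their logarithmic cost is small. Appendix~\ref{app:sparse} contains the
details.

\subsection{A polynomial ball inside the neighborhood}
For $r>0$, let $\mathcal B_n(r)=\{a\in\CC^N:\norm a_\infty\le r\}$, where the
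norm is the supremum of the polynomial $a(\omega)$.

\begin{lemma}[Outer-function contraction]\label{lem:outer}
Let $w$ be a Szeg\H{o} weight, let $0<\eta\le1$, and put
$w_\eta=\min\{1,w/\eta\}$. There is an $N\times N$ matrix $\mathsf L$ such
that, for every $\varepsilon>0$,
\[
 \norm{\mathsf L}_{\rm op}\le1,\qquad
 \log|\det\mathsf L|=N\!\int\log w_\eta,\qquad
 \mathsf L\mathcal B_n(\varepsilon\eta)\subseteq\mathcal K_n(w,\varepsilon).
\]
\end{lemma}
\begin{proof}
Let $O$ be the outer function with modulus $w_\eta$. Define
$\mathsf La=c_n(aO)$, where $aO$ is the product of the two functions on $\TT$.
In coordinates, $(\mathsf La)_k=\sum_{-n<j\le k}o_{k-j}a_j$. Thus $\mathsf L$
is lower triangular with diagonal $o_0=\exp\int\log w_\eta$, which gives the
determinant. Since $|O|\le1$, Bessel's inequality gives
$\norm{\mathsf La}^2\le\int|aO|^2\le\norm a^2$.

Finally, $T(\mathsf La)=T_n(aO)$ and $|O|\le w/\eta$. For
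$a\in\mathcal B_n(\varepsilon\eta)$, equation~\eqref{eq:form} and the
Cauchy--Schwarz inequality give
\[
 |u^*T(\mathsf La)v|\le\int|u||v||a||O|
 \le\varepsilon\int|u||v|w\le\varepsilon\norm u_w\norm v_w.\qedhere
\]
\end{proof}

\begin{lemma}[Small-ball probability]\label{lem:ball}
For all $r,\tau>0$,
$\gamma_\tau(\mathcal B_n(r))\ge\bigl(1-e^{-r^2/(9\tau^2)}\bigr)^{16n}$.
\end{lemma}
\begin{proof}
Take $8n$ equally spaced frequencies. Every frequency is within $\pi/(8n)$ of
one of them. By Bernstein's inequality, the largest grid value of
$|\xi(\omega)|$ is at least $(1-\pi/8)\norm\xi_\infty\ge\norm\xi_\infty/2$. It
therefore suffices that the $16n$ real and imaginary parts on the grid have
magnitude at most $r/3$. Each is centered Gaussian with variance $\tau^2/2$
and exceeds this level with probability at most $e^{-r^2/(9\tau^2)}$. Apply
\v{S}id\'ak's inequality.
\end{proof}

\subsection{Probability of a Toeplitz neighborhood}
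The next lemma is the main estimate of the paper.

\begin{lemma}[Subexponential neighborhood probability]\label{lem:mass}
Let $\mathcal S$ be a totally bounded set of finite complex measures, let $w$
be a Szeg\H{o} weight, and let $\varepsilon>0$. Then
\[
 \lim_{n\to\infty}\frac1n\log\inf_{\sigma\in\mathcal S}
 \pi_n\bigl(c_n(\sigma)+\mathcal K_n(w,\varepsilon)\bigr)=0.
\]
\end{lemma}
\begin{proof}
Fix $\delta>0$. We choose the parameters in order, independently of $n$ and
$\sigma$. Since $\log w\le\log w_\eta\le0$ and $w_\eta\to1$ pointwise as
$\eta\to0$, dominated convergence gives an $\eta$ with
$\int\log w_\eta\ge-\delta$. Next choose $\tau$, and then $\kappa$, as
reciprocals of integers such that
\[
 1-e^{-\varepsilon^2\eta^2/(9\tau^2)}\ge e^{-\delta},\qquad
 2\kappa^2/\tau^2\le\delta.
\]
Finally take $\Psi$ and $\alpha$ from Lemma~\ref{lem:sparse}.

For large $n$ and $\sigma\in\mathcal S$, let $\psi,z$ be as in that lemma,
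and put $b=c_n(\sigma)-c_n(\psi)-\kappa\mathsf Sz$. The four random integers
select $(\psi,\tau,\kappa,\alpha)$ with probability at least a constant
$c>0$, because $\Psi$ is finite. The sparse vector then equals $z$ with
probability at least $e^{-\delta n}$. On this event,
$a-c_n(\sigma)=\xi-b$. By Lemma~\ref{lem:outer}, it suffices that
$\xi\in b+\mathsf L\mathcal B_n(\varepsilon\eta)$.
Lemmas~\ref{lem:shift} and~\ref{lem:ball} give
\[
 \gamma_\tau\bigl(b+\mathsf L\mathcal B_n(\varepsilon\eta)\bigr)
 \ge e^{-N\delta}e^{-2N\delta}e^{-16n\delta}\ge e^{-22\delta n}.
\]
The neighborhood thus has probability at least $ce^{-23\delta n}$. Since
$\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{From Toeplitz blocks to channels}
\begin{lemma}[Channel neighborhoods]\label{lem:channels}
Let $\Theta$ be a compact family and let $0<\varepsilon<1$. For each
$\theta\in\Theta$ there is a Borel set $\mathcal N_n(\theta)$ of auxiliary
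channels, all $\varepsilon$-close to $\theta$, such that
\[
 \beta_n:=\inf_{\theta\in\Theta}\Pi_n(\mathcal N_n(\theta))=e^{-o(n)}.
\]
\end{lemma}
\begin{proof}
Let $w$ be the common weight. Put $c_\Phi=\max\{1,\Phi_{\max}^2\}$ if
$\Phi_{\max}<\infty$, and $c_\Phi=1$ otherwise. Set
$\varepsilon'=\varepsilon/(s+dc_\Phi+\sqrt{stP})$.

Require each block of $A$, $\widetilde K$ and $\widetilde\Lambda$ to lie in
the Toeplitz neighborhood, with parameters $(w,\varepsilon')$, of the
corresponding entry of $\mathsf H$, $\mu$ and $\nu$. Require also that the
coin selects $\Lambda=0$ exactly when $\nu=0$. The resulting triples form a
compact set $\mathcal N_n(\theta)$. The number of blocks is fixed and they are
independent, so Lemma~\ref{lem:mass} gives $\beta_n=e^{-o(n)}$.

It remains to check~\eqref{eq:close}. If a matrix $\Delta$ has $r\times r'$
blocks $T(a)$ with $a\in\mathcal K_n(w,\varepsilon')$, then summing over
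blocks and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:block-error}
 |u^*\Delta v|\le\varepsilon'\sqrt{rr'}\norm u_w\norm v_w.
\end{equation}
Fix $x\in\mathcal X_n$ and $u\in\CC^{sn}$, and write
$k(u)=u^*K_\theta(x)u$. Since $f_\mu\succeq wI$ and the singular part of
$\mu$ is positive semidefinite,
\[
 \norm u_w^2\le u^*T_n(\mu)u\le k(u).
\]
In particular $K_\theta(x)\succ0$. By~\eqref{eq:block-error},
\[
 |u^*(A-A_\theta)x|\le\varepsilon'\sqrt{stnP}\,k(u)^{1/2},\qquad
 |u^*(K-T_n(\mu))u|\le\varepsilon's\,k(u).
\]
The first inequality, for all $u$, is the mean condition
in~\eqref{eq:close}.

If $\nu=0$, the fading term has no error. Otherwise put $v=\Phi(x)^*u$. In
case (F1), $\norm v_w^2\le v^*T_n(\nu)v\le k(u)$. In case (F2), $w$ is
constant, so $\norm v_w^2\le\Phi_{\max}^2\norm u_w^2\le c_\Phi k(u)$. In both
cases~\eqref{eq:block-error} gives
\[
 |v^*(\Lambda-T_n(\nu))v|\le\varepsilon'dc_\Phi\,k(u).
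\]
Thus $K+\Phi(x)\Lambda\Phi(x)^*$ lies between $(1-\varepsilon)K_\theta(x)$ and
$(1+\varepsilon)K_\theta(x)$. It is positive definite, so it equals
$K_\chi(x)$.
\end{proof}

\subsection{Completion of the universality proofs}
Fix a compact family $\Theta$, a level $E$ and $\delta\in(0,1/2)$. Take
$\varepsilon$ from Lemma~\ref{lem:compare}, and take $\mathcal N_n(\theta)$
and $\beta_n$ from Lemma~\ref{lem:channels}. Write $q=q_n(\theta,E)$. Since
$e^{-nE}\le q\le1$,
\begin{equation}\label{eq:power}
 q^{(1-\delta)^2}\le q^{1-2\delta}\le e^{2\delta En}q.
\end{equation}
All $o(n)$ terms below are uniform over $\Theta$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\chi\in\mathcal N_n(\theta)$. Apply Lemma~\ref{lem:compare}, then the
optimality of $g_\chi$ on its own channel, and then Lemma~\ref{lem:compare}
again:
\[
 \Pe(g_\chi,\theta)\le e^{\delta n}\Pe(g_\chi,\chi)^{1-\delta}
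 \le e^{\delta n}\Pe(g_\theta,\chi)^{1-\delta}
 \le e^{2\delta n}q^{(1-\delta)^2}.
\]
Lemma~\ref{lem:merge}, with~\eqref{eq:rcu} and~\eqref{eq:power}, gives
\[
 \mathsf U(J,\theta)\le\frac{2(1+n^2)}{\beta_n}
 \bigl[7e^{2\delta(1+E)n}q+Me^{-n^2}\bigr].
\]
For large $n$ we have $Me^{-n^2}\le e^{-nE}\le q$. The score does not depend
on $\delta$, so letting $\delta\to0$ yields
\begin{equation}\label{eq:U-bound}
 \mathsf U(J,\theta)\le e^{o(n)}q.
\end{equation}
This proves~\eqref{eq:uniform}. Taking $\Theta=\{\theta\}$ gives
$\underline E(J,\theta)\ge\min\{\underline E(\ML,\theta),E\}$ for every $E$.
Let $E\to\infty$. The reverse inequality holds because ML is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Draw $2M$ independent words from $Q$. Let $e_j(\chi)$ be the probability,
when word $j$ is sent over channel $\chi$, that another word has at least as
large a score. Put
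\[
 r(\chi)=2\mathsf U(J,\chi)+e^{-n^2},\qquad
 \Gamma_j=\int\frac{e_j(\chi)}{r(\chi)}\,\Pi_n(d\chi).
\]
The union bound gives $\EE e_j(\chi)\le r(\chi)$, so $\EE\Gamma_j\le1$. Fix a
codebook with $\sum_j\Gamma_j\le2M$, and keep $M$ words with $\Gamma_j\le2$.
This selection does not involve $\Theta$, $E$ or $\delta$. The error
probability of a retained word is at most $e_j$, since removing competitors
cannot create an error.

Fix a retained word $j$ and $\theta\in\Theta$. Since $\Gamma_j\le2$, some
$\chi\in\mathcal N_n(\theta)$ satisfies $e_j(\chi)\le2r(\chi)/\beta_n$.
Lemma~\ref{lem:compare}, applied to the function $\min\{1,Mp_J\}$, and
\eqref{eq:U-bound} give $r(\chi)\le e^{\delta n+o(n)}q^{1-\delta}$. Apply the
lemma once more, now with the input fixed at word $j$:
\[
 e_j(\theta)\le e^{\delta n}e_j(\chi)^{1-\delta}
 \le e^{2\delta n+o(n)}q^{(1-\delta)^2}
 \le e^{2\delta(1+E)n+o(n)}q.
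\]
The bound is uniform in $j$ and $\theta$. Let $\delta\to0$.
\end{proof}

\section{Comparison with Frequency-Block Decoders}\label{sec:blocks}
We now prove Theorem~\ref{thm:blocks}. The noise will be white noise plus a
disturbance of small total power.

\subsection{The matched exponent}
\begin{lemma}[Weak disturbance]\label{lem:positive}
Let $Q$ be the spherical prior and let $0\le\zeta<1$. Let $Z$ be Gaussian with
a spectral density $f\ge1$ such that $\int(f-1)\le\zeta^2$. If
\begin{equation}\label{eq:rate}
 R<(1-\zeta)\log\Bigl(1+\frac P{1+\zeta}\Bigr),
\end{equation}
then ML has positive exponent on the channel $Y=x+Z$.
\end{lemma}
\noindent\emph{Proof idea.} At most $\zeta n$ eigenvalues of the covariance
exceed $1+\zeta$. The informed receiver discards these directions and decodes
by correlation in the others. See Appendix~\ref{app:positive}.

\subsection{The noise spectrum}
Choose $\zeta\in(0,1)$ satisfying~\eqref{eq:rate}. Since $B_n=o(n)$, there
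are blocklengths $n_1<n_2<\cdots$ with $\sum_jjB_{n_j}/n_j\le\zeta^2$. At
$n=n_j$, select one DFT frequency in each block, and let $v_i$ be the unit DFT
vector selected in block $i$. Let $\sigma_j$ put mass $j/n$ at each selected
frequency. Then $T_n(\sigma_j)=j\sum_iv_iv_i^*$.

Spread each atom uniformly over an arc. If the arcs are short enough, the
resulting density $f_j\ge0$ satisfies
$\norm{T_n(f_j)-T_n(\sigma_j)}_{\rm op}\le1$. Put $f=1+\sum_jf_j$. Then
$\int(f-1)\le\zeta^2$, so ML has positive exponent by
Lemma~\ref{lem:positive}.

From now on let $n=n_j$. We have
$T_n(f)\succeq I+T_n(f_j)\succeq j\sum_iv_iv_i^*$. The noise can therefore be
written as
\[
 Z=Z'+\sqrt j\sum_i\xi_iv_i,
\]
where $Z'$ is a centered Gaussian vector and the $\xi_i$ are independent
$\CN(0,1)$ variables, independent of $Z'$.

\subsection{Change of measure and error comparison}
Let $m_i$ be the size of block $i$. Fix $C\ge1$ with
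$\log(1+(P+2)/C)\le R/3$, and define
\[
 Z^+=Z+\sum_i\sqrt{Cm_i}\,v_i.
\]
This shifts $\xi_i$ by $\sqrt{Cm_i/j}$. By data processing, the relative
entropy of the law of $Z^+$ with respect to that of $Z$ is at most
$\sum_iCm_i/j=Cn/j$.

Let $U$ apply an independent Haar unitary matrix within each frequency block,
and put $\widetilde Z=UZ^+$.

\begin{lemma}[Entropy of the rotated noise]\label{lem:entropy}
The differential entropy of $\widetilde Z$ satisfies
$h(\widetilde Z)\ge n\log(\pi eC)-o(n)$.
\end{lemma}
\begin{proof}
Let $r_i$ be the energy of $Z^+$ in block $i$. Given $Z'$, these energies are
independent, and each is a constant plus $|c_i+\sqrt j\,\xi_i|^2$ for a
constant $c_i$. Each has conditional density at most $1/j\le1$. Their joint
density $p(r)$ is thus at most one. Given the energies, $\widetilde Z$ is
uniform on a product of spheres. Its density is
\[
 p(r)\prod_i\frac{(m_i-1)!}{\pi^{m_i}r_i^{m_i-1}}.
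\]
Also $r_i\ge|\sqrt{Cm_i}+v_i^*Z|^2$, and $v_i^*Z$ is circularly symmetric.
The mean of $\log|\cdot|$ over a circle is at least its value at the center,
so $\EE\log r_i\ge\log(Cm_i)$. Hence
\[
 h(\widetilde Z)\ge n\log\pi+(n-B_n)\log C+\sum_i\log\frac{m_i^{m_i}}{m_i!}.
\]
Now use $m!\le e\,m^{m+1/2}e^{-m}$ and
$\sum_i\log m_i\le B_n\log(n/B_n)=o(n)$.
\end{proof}

\noindent\emph{Completion of Theorem~\ref{thm:blocks}.}
Fix a frequency-block decoder, and let $p_0$ and $p_+$ be its
ensemble-average errors under $Z$ and $Z^+$. Applying $U^*$ to the output and
all codewords preserves the block statistics and the law of the codebook. The
error under $\widetilde Z$ is therefore also $p_+$.

The noise $\widetilde Z$ has mean zero and expected energy at most $(C+2)n$.
For every codebook, the output entropy is thus at most
$n\log(\pi e(P+C+2))$. By Lemma~\ref{lem:entropy}, the mutual information
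between message and output is at most $nR/3+o(n)$. Fano's inequality gives
$p_+\ge1/2$ for large $j$. Data processing on the error event now yields
\[
 \frac{Cn}j\ge p_+\log\frac1{p_0}-\log2\ge\frac12\log\frac1{p_0}-\log2.
\]
Hence $-n_j^{-1}\log p_0\to0$, and the decoder has exponent zero.\hfill$\square$

\section{Discussion}\label{sec:discussion}
\subsection{Real channels}
Theorems~\ref{thm:universal} and~\ref{thm:code} also hold for real inputs,
outputs and processes. Replace every random block by its entrywise real part.
The true blocks are real, so~\eqref{eq:block-error} remains valid for real
$u,v$, which is all that Lemma~\ref{lem:channels} then needs. In
Appendix~\ref{app:compare}, the moment~\eqref{eq:moment} is replaced by its
square root. The other steps are unchanged.

\subsection{A dominating density}
The neighborhood estimate also gives a statement about the noise alone.

\begin{corollary}[Pointwise domination]
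There are probability densities $\bar p_n$ on $\CC^{sn}$ such that the
$n$-sample density $p_\mu$ of every centered stationary proper Gaussian
process satisfying~\eqref{eq:szego} obeys
$\sup_z\log[p_\mu(z)/\bar p_n(z)]=o(n)$.
\end{corollary}
\begin{proof}
Take $\mathcal X_n=\{0\}$ and $\Phi=0$, and let $\bar p_n$ be the
$\Pi_n$-mixture of the output densities. Apply Lemma~\ref{lem:channels} to the
noise measure $\mu/(1-\varepsilon)$. With probability $e^{-o(n)}$,
$T_n(\mu)\preceq K\preceq\frac{1+\varepsilon}{1-\varepsilon}T_n(\mu)$. On this
event $p_\mu$ is at most $(\frac{1+\varepsilon}{1-\varepsilon})^{sn}$ times
the density of $\CN(0,K)$ at every point. Integrate over the event and let
$\varepsilon\to0$.
\end{proof}

\subsection{Computational cost and limitations}
The score integrates a PEP over a space whose dimension is proportional to
$n$, and we give no efficient way to evaluate it. The metrics
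of~\cite{huleihel-merhav,elkayam-mimo} are far cheaper on the channels they
cover. It is open whether an efficiently computable score is universal over
all admissible channels. Theorem~\ref{thm:blocks} excludes one natural class
of candidates.

The $o(n)$ terms depend on the compact family, and the theorems do not cover
arbitrary sequences of channels with growing memory.
Theorem~\ref{thm:limits}(a) uses a special prior. It leaves open whether
condition~\eqref{eq:szego} can be removed for the spherical prior. We also do
not know whether the peak constraint and the noise floor in (F2) are needed.

\appendices
\section{Gaussian Likelihood-Ratio Comparison}\label{app:compare}
\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $\rho=1/\delta$ and assume $4\rho\varepsilon\le1$. Fix the input. After
an invertible affine change of the output, the second law is $\CN(0,I)$ and
the first is $\bigotimes_{j=1}^{sn}\CN(h_j,k_j)$. In either order of the
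channels, \eqref{eq:close} gives $|k_j-1|\le2\varepsilon$ and
$\norm h^2\le2\varepsilon^2n$. Let $\mathcal L$ be the likelihood ratio, and
put $D_j=1-(\rho-1)(k_j-1)\ge1-2\rho\varepsilon\ge1/2$. Completing the square
gives
\begin{equation}\label{eq:moment}
 \EE_2\mathcal L^\rho=\prod_{j=1}^{sn}\frac{k_j^{1-\rho}}{D_j}
 \exp\Bigl(\frac{\rho(\rho-1)|h_j|^2}{D_j}\Bigr).
\end{equation}
Consequently,
\[
 \frac1n\log\EE_2\mathcal L^\rho
 \le-s\rho\log(1-2\varepsilon)-s\log(1-2\rho\varepsilon)+4\rho^2\varepsilon^2.
\]
Choose $\varepsilon$ so that the right side is at most one. The bound
$\EE_2\mathcal L^\rho\le e^n$ is preserved by averaging over the input and
the further variables. For a function $F$ with values in $[0,1]$, H\"older's
inequality gives
\[
 \EE_1F=\EE_2[\mathcal LF]
 \le(\EE_2\mathcal L^\rho)^{\delta}(\EE_2F)^{1-\delta}
 \le e^{\delta n}(\EE_2F)^{1-\delta}.\qedhere
\]
\end{proof}

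\section{Sparse-Center Calculation}\label{app:sparse}
\subsection{Sampling a measure}
The Fej\'er kernel is
\[
 F_r(\omega)=\sum_{|k|<r}\Bigl(1-\frac{|k|}r\Bigr)e^{-\ii k\omega}
 =\frac{\sin^2(r\omega/2)}{r\sin^2(\omega/2)}.
\]
The de la Vall\'ee Poussin kernel $V_n=2F_{2n}-F_n$ has coefficients equal to
one for $|k|\le n$ and zero for $|k|\ge2n$. For a finite measure $\rho$,
define the samples
\[
 b_l(\rho)=\int V_n(\omega_l-\omega)\,d\rho(\omega),\qquad0\le l<4n.
\]
If $|k|<n$ and $|k'|<2n$, then $k\equiv k'\pmod{4n}$ only when $k=k'$. Hence
\begin{equation}\label{eq:sampling}
 \mathsf Sb(\rho)=c_n(\rho).
\end{equation}
Both Fej\'er kernels are nonnegative and have average one over any translate
of the grid. This and the closed form give
\begin{equation}\label{eq:kernel}
 \frac1{4n}\sum_l|b_l(\rho)|\le3\norm\rho,\qquad
 |V_n(\omega)|\le\frac2{n\sin^2(\omega/2)}.
\end{equation}
Finally, the discrete Parseval identity gives, for every $y\in\CC^{4n}$,
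\begin{equation}\label{eq:parseval}
 \norm{\mathsf Sy}^2\le\frac1{4n}\sum_l|y_l|^2.
\end{equation}

\subsection{Rounding the samples}
\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $C_0=\sup_{\sigma\in\mathcal S}\norm\sigma$ and $C_1=3(C_0+1)/\kappa$.
Choose $\alpha\in\{1/2,1/3,\ldots\}$ so small that
\begin{equation}\label{eq:alpha}
 -\log(1-\alpha)+\alpha\log\frac1{\alpha c_*}+3\sqrt{\alpha C_1}\le\frac\delta4,
\end{equation}
and set $\beta=\min\{1,\alpha\kappa/12\}$.

Take a finite $\beta/3$-net in $\mathcal S$. For each measure in the net,
approximate its absolutely continuous part within $\beta/3$ by some $\psi_i$.
By regularity, its singular part is within $\beta/3$ of its restriction to a
compact Lebesgue-null set. Let $\Psi$ collect the polynomials, and let
$\mathcal Z$ be the union of the compact sets. Every $\sigma\in\mathcal S$ then
has a decomposition
\[
 \sigma=\psi+\rho_1+\rho_2,\qquad
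 \psi\in\Psi,\quad\norm{\rho_1}\le C_0,\quad\norm{\rho_2}\le\beta,
\]
with $\rho_1$ supported on $\mathcal Z$.

By~\eqref{eq:kernel} and Markov's inequality, the fraction of indices with
$|b_l(\rho_2)|\ge\kappa/2$ is at most $6\beta/\kappa\le\alpha/2$. Choose
$\Delta\in(0,1)$ so that the $2\Delta$-neighborhood of $\mathcal Z$ has
normalized measure at most $\alpha/2$. Once $\pi/(4n)\le\Delta$, this
neighborhood contains the grid cell of each grid point within $\Delta$ of
$\mathcal Z$. These points thus form a fraction at most $\alpha/2$ of the
grid. At every other grid point,
\[
 |b_l(\rho_1)|\le\frac{2C_0}{n\sin^2(\Delta/2)}<\frac\kappa2
\]
for large $n$, uniformly in $\sigma$. Therefore $b=b(\rho_1+\rho_2)$ has at
most $4n\alpha$ entries of magnitude at least $\kappa$.

Obtain $z_l$ by rounding the real and imaginary parts of $b_l/\kappa$ toward
zero. Then $|b_l-\kappa z_l|^2\le2\kappa^2$. By~\eqref{eq:sampling},
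\[
 c_n(\sigma)-c_n(\psi)-\kappa\mathsf Sz=\mathsf S(b-\kappa z),
\]
and~\eqref{eq:parseval} gives the stated approximation.

The vector $z$ has at most $4n\alpha$ nonzero entries, and
$(4n)^{-1}\sum_l|z_l|\le C_1$ by~\eqref{eq:kernel}. Using
$\log r\le\sqrt r$ and the Cauchy--Schwarz inequality,
\[
 \frac1{4n}\sum_{l:z_l\ne0}\log|z_l|
 \le\frac1{4n}\sum_{l:z_l\ne0}\sqrt{|z_l|}\le\sqrt{\alpha C_1}.
\]
Thus $-(4n)^{-1}\log\lambda_\alpha^{\otimes4n}(z)$ is at most the left side
of~\eqref{eq:alpha}, which proves the probability bound.
\end{proof}

\section{Calculations for the Negative Results}
\subsection{Positivity of the matched exponent}\label{app:positive}
\begin{proof}[Proof of Lemma~\ref{lem:positive}]
The matrix $T_n(f)-I$ is positive semidefinite with trace at most
$\zeta^2n$. At most $\zeta n$ of its eigenvalues exceed $\zeta$. Project the
output on $n'=\lceil(1-\zeta)n\rceil$ of the other eigenvectors, and add
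independent noise to make the covariance $(1+\zeta)I$. Write the result as
$Y'=X'+W$. Decode by maximizing the squared normalized correlation between
$Y'$ and the projected codeword.

A projected competitor has a uniform direction in $\CC^{n'}$. Its squared
correlation is at least $c$ with probability $(1-c)^{n'-1}$. For the
transmitted word, the quantities $\norm{X'}^2/n'$, $\norm W^2/n'$ and
$W^*X'/n'$ converge to $P$, $1+\zeta$ and $0$. Each fixed deviation has
exponentially small probability, by Chernoff bounds and the representation of
the codeword as a normalized Gaussian vector. Hence, for $c<P/(P+1+\zeta)$,
the transmitted squared correlation is below $c$ with exponentially small
probability. By~\eqref{eq:rate}, we can choose such a $c$ for which
$M(1-c)^{n'-1}$ is also exponentially small. ML is at least as good as this
decoder.
\end{proof}

\subsection{The two noise assumptions}\label{app:limits}
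\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Let $v\in\CC^n$ be the unit vector with $v(\omega)$ proportional to
$(1-e^{-\ii\omega})^{n-1}$. On the noise band, $|1-e^{-\ii\omega}|\le1$.
Therefore
\[
 \EE|v^*Z|^2\le\binom{2n-2}{n-1}^{-1}\le8n4^{-n}.
\]
Let a codeword be $\sqrt P\,uv$ with $u$ uniform on $[1/2,1]$. The informed
receiver forms $\Re(v^*Y)/(h\sqrt P)=u+\xi$, where
$\EE|\xi|\le\sqrt{8n/P}\,2^{-n}$, and selects the nearest amplitude. A
competitor can win only if its amplitude is within $2|\xi|$ of $u$. The error
is thus at most $8M\EE|\xi|$, and the ML exponent is at least $\log2-R$.

Now let $h$ be uniform on $[1,2]$. The output depends on the message and on
$h$ only through $hu$. For each codeword, this product has a density at most
$2$, supported in $[1/2,2]$. Even a receiver that observes $hu$ is therefore
correct with probability at most $3/M$. This bound is summable over $n$. For
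any fixed sequence of decoders, the probabilities of correct decoding are
thus summable, and tend to zero, for almost every $h$.
\end{proof}

The next proof inserts rare long patterns into the noise, in the manner of
Shields's counterexample for redundancy rates~\cite{shields}.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Fix the decoders, and choose $C>0$ with $\log(1+P/(1+C))\le R/3$. Under an
independent interference with law $\CN(0,CI)$, Fano's inequality gives error
at least $1/2$ for large $n$. This interference has energy at most $2Cn$ with
probability tending to one. Hence, for every $n\ge n_0$, some deterministic
interference $v^{(n)}\in\CC^n$ with $\norm{v^{(n)}}^2\le2Cn$ causes error at
least $1/4$.

Choose a period $\ell\ge n_0$ with probability proportional to
$e^{-\sqrt\ell}$. Let $V$ be the periodic extension of $v^{(\ell)}$ with a
uniform random shift. This process is stationary and has power at most $2C$.
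At blocklength $n$, it equals $v^{(n)}$ with probability at least a constant
times $e^{-\sqrt n}/n$. The given decoders therefore have exponent zero.

The event $\ell>n^4$ has probability $O(n^2e^{-n^2})$. Outside this event, the
interference is one of at most $n^8$ vectors $v$ known to the informed
receiver. Apply Lemma~\ref{lem:merge} to the metrics $-\norm{y-x-v}^2$, with
the uniform law on these vectors. Conditional on the interference, take
$\mathcal N$ to consist of its true value. By~\eqref{eq:rcu}, the resulting
error is at most a polynomial in $n$ times the ML error in white noise alone,
plus a superexponentially small term. Lemma~\ref{lem:positive} with $\zeta=0$
shows that its exponent is positive.
\end{proof}

\end{document}
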